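\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\cat}{\mathcal{C}_{Q,m}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NEnd}{NEnd}
\DeclareMathOperator{\GenJF}{GenJF}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}

\title[Minuscule Reverse Plane Partitions]{Minuscule Reverse Plane Partitions via a Dimension Count}
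\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Patrias, and Thomas showed that generic Jordan forms give a bijection from certain representations of a Dynkin quiver to the reverse plane partitions of a minuscule poset, and that toggles compute this bijection. We give a short proof of their theorem, based on the observation that both sides index the components of largest dimension of one variety.
\end{abstract}

\maketitle

A \emph{reverse plane partition} of a finite poset is an order-reversing map from it to $\mathbb N=\{0,1,2,\ldots\}$. When the poset is a Young diagram $\lambda$, Stanley \cite{Sta} expressed the generating function in terms of the hook lengths $h(u)$:
\[\sum_\rho q^{|\rho|}=\prod_{u\in\lambda}\frac1{1-q^{h(u)}}.\]
Hillman and Grassl \cite{HG} explained this formula by a bijection, and Pak \cite{Pak} found a second one. Proctor \cite{Pro} obtained a product formula of the same kind for every minuscule poset.

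Garver, Patrias, and Thomas \cite{GPT1,GPT2} placed these results in a common setting. They consider representations of a Dynkin quiver whose indecomposable summands are all supported at a minuscule vertex. They prove that the Jordan block sizes of a generic nilpotent endomorphism form a reverse plane partition, that this defines a bijection, and that the bijection can be computed by toggling. Their proof follows the Jordan forms through a sequence of reflection functors, establishing the shape of the answer and the way to invert it as it goes. Dequ\^ene \cite{Deq1,Deq2} has extended the theory in type $A$, and Nguyen, Vulakh, and Woodruff \cite{NVW} have given a related combinatorial bijection for $d$-complete posets.

In this paper, we prove the theorem of Garver, Patrias, and Thomas (Theorem~\ref{thm:main} below) by a dimension count. The variety of pairs consisting of a representation and a nilpotent endomorphism can be cut into irreducible pieces in two ways: by isomorphism class, and by Jordan form. The pieces of the first kind that attain a certain dimension bound are indexed by the representations in question. Those of the second kind are indexed by reverse plane partitions. This gives the bijection and its inverse at once, without computing any Jordan form. Since the Jordan forms are then already known to interlace, the toggle rule reduces to one calculation of a kernel. The argument is uniform in type, and it uses no result of \cite{GPT1,GPT2}.

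Several ingredients have earlier sources. Indexing the components of one variety in two ways is Steinberg's approach to the Robinson--Schensted correspondence \cite{Ste}. The dimensions in Lemma~\ref{lem:dim} are the exponents that occur in Hua's formula for Kac polynomials \cite{Hua}. The link between order ideals and weights in Section~\ref{sec:posets} is due to Proctor \cite{Pro} and Stembridge \cite{Stem}; we prove the form that we need. The idea that reflection functors act by toggles is from \cite{GPT2}, and Lemma~\ref{lem:kernel} is a version of the calculation with interlaced partitions made there. We do not treat the periodicity of promotion, which is a separate application; see \cite{Rush} for a recent discussion.

\section{Quiver representations}\label{sec:quivers}

Throughout, $\fk$ is an algebraically closed field and $Q$ is an orientation of a simply-laced Dynkin diagram with vertex set $Q_0$. We write $i\sim j$ for adjacent vertices. The root lattice $\mathbb Z^{Q_0}$ has simple roots $\alpha_i$ and a positive definite form with
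\[\tfrac12(\beta,\beta)=\sum_{i}\beta_i^2-\sum_{i\to j}\beta_i\beta_j .\]
The Weyl group $W$ is generated by the reflections $\sigma_i\colon\mu\mapsto\mu-(\mu,\alpha_i)\alpha_i$. By Gabriel's theorem, $\bdim$ matches the indecomposable representations with the positive roots.

Each indecomposable $M$ lies in the $\tau$-orbit of the projective at a unique vertex, which we call its \emph{label} $\pi(M)$. Number the indecomposables $M_1,\ldots,M_s$ in any way such that every arrow $M_k\to M_l$ of the Auslander--Reiten (AR) quiver has $k>l$, and put $i_k=\pi(M_k)$. We use three standard facts; see \cite{BGP} and \cite[Chapters VII--IX]{ASS} for the first two, and \cite{Bed} for the third.

\begin{enumerate}
\item[(F1)] Let $i$ be a sink of some orientation. The reflection functor $R_i$ reverses the arrows at $i$, replaces $X_i$ by the kernel of
\[f_X\colon\bigoplus_{j\sim i}X_j\longrightarrow X_i,\]
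and keeps the other spaces. The simple $S_i$ is projective, is killed by $R_i$, and has multiplicity $\dim\coker f_X$ as a summand of $X$. On representations with no summand $S_i$, the functor $R_i$ is fully faithful and acts on dimension vectors by $\sigma_i$.

\item[(F2)] For $i\sim j$, the indecomposables labeled $i$ or $j$ form a directed path in the AR quiver along which the labels alternate. We call it the \emph{$ij$-path}. Every arrow belongs to one of these paths. Also, $\Hom(M_k,M_l)=0$ for $k<l$.

\item[(F3)] Let $Q^s=Q$, and obtain $Q^{k-1}$ from $Q^k$ by reversing the arrows at $i_k$. Then $i_k$ is a sink of $Q^k$, the functor $\Phi_k=R_{i_{k+1}}\cdots R_{i_s}$ sends $M_k$ to $S_{i_k}$, and $\sigma_{i_1}\cdots\sigma_{i_s}$ is the longest element of $W$.
\end{enumerate}

It follows that $\Phi_k$ kills $M_{k+1},\ldots,M_s$. On direct sums of $M_1,\ldots,M_k$, it is fully faithful and acts on dimension vectors by $\sigma_{i_{k+1}}\cdots\sigma_{i_s}$.

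\section{Minuscule posets}\label{sec:posets}

Fix a vertex $m$, and define the weight $\omega$ by $(\omega,\beta)=\beta_m$. We assume that $m$ is \emph{minuscule}, meaning that $(\omega,\gamma)\le1$ for all roots $\gamma$. Every weight in $W\omega$ then has the same property. Let $\sP=\sP_{Q,m}$ be the set of indecomposables supported at $m$, with the order generated by setting $\x<\y$ whenever $\x,\y\in\sP$ and $\x\to\y$ is an AR arrow. Let $\cat$ be the category of direct sums of elements of $\sP$.

The set $\sP_k=\sP\cap\{M_1,\ldots,M_k\}$ is an order filter of $\sP$. Put $\mu_k=\sigma_{i_{k+1}}\cdots\sigma_{i_s}\omega$, so that
\begin{equation}\label{eq:pair}
(\mu_k,\bdim\Phi_kM_l)=\dim(M_l)_m\qquad(l\le k).
\end{equation}
In particular, $(\mu_k,\alpha_{i_k})$ is $1$ if $M_k\in\sP$ and $0$ otherwise. For $\mathsf A\subseteq\sP$, define
\[\wt(\mathsf A)=\sum_{\x\in\mathsf A}\alpha_{\pi(\x)},\qquad\mu(\mathsf A)=\mu_0+\wt(\mathsf A).\]
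Since $\mu_{k-1}=\sigma_{i_k}\mu_k$, we have $\mu(\sP_k)=\mu_k$ for all $k$, and $\mu(\sP)=\omega$.

Call $\x\in\sP$ an \emph{$i$-element} if $\pi(\x)=i$, and an \emph{$i$-neighbor} if $\pi(\x)\sim i$. By (F2), the upper and lower covers of an $i$-element are $i$-neighbors. We have
\begin{equation}\label{eq:count}
(\mu(\mathsf A),\alpha_i)=(\mu_0,\alpha_i)+2\,\#\{i\text{-elements in }\mathsf A\}-\#\{i\text{-neighbors in }\mathsf A\},
\end{equation}
and $(\mu_0,\alpha_i)\le0$ by the last assertion of (F3).

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}
\item[(a)] Elements of $\sP$ with equal or adjacent labels are comparable.
\item[(b)] Exactly two $i$-neighbors lie between consecutive $i$-elements, and at most one lies above the greatest $i$-element.
\item[(c)] If $\x$ is the least $i$-element of an order filter $\sF$, then exactly $1-(\mu(\sF),\alpha_i)$ of the $i$-neighbors in $\sF$ lie below $\x$.
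\end{enumerate}
\end{lemma}

\begin{proof}
If $M_l$ is the $a$th $i$-element in the list $M_1,M_2,\ldots$, then $(\mu_l,\alpha_i)=1$, so by \eqref{eq:count} there are $2a-1+(\mu_0,\alpha_i)$ $i$-neighbors in $\sP_l$. Thus exactly two are listed between consecutive $i$-elements, and at most one before the first. Given (a), this proves (b). For (c), write $\x=M_l$. By (a), $\sF$ and $\sP_l$ have the same $i$-elements, and the $i$-neighbors in $\sP_l$ are those above $\x$. Now compare \eqref{eq:count} for $\sF$ and for $\sP_l$.

For (a), let $M_k,M_l\in\sP$ with $k>l$ have labels $i,j$, and use induction on $k-l$. If $i=j$, an $i$-neighbor is listed between them, and induction applies. If $i\sim j$, consider the segment
\[M_k=Y_0\to Y_1\to\cdots\to Y_r=M_l\]
of the $ij$-path. If an interior term lies in $\sP$, induction applies again. Otherwise, we show that $r=1$.

Let $I$ be the indecomposable injective at $m$, and let $T_p$ be the support of $\Phi_pI$. As $\Phi_pI$ is zero or indecomposable, $T_p$ is a subtree of the Dynkin diagram, possibly empty. The set $T_{p-1}$ differs from $T_p$ at most in the vertex $i_p$, and is empty if $T_p$ is. Moreover,
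\[\dim(M_p)_m=\dim\Hom(M_p,I)=\dim\Hom(S_{i_p},\Phi_pI)=\dim(\Phi_pI)_{i_p},\]
where all terms vanish if $I$ is among $M_{p+1},\ldots,M_s$. Hence, if a label $v$ occurs in the list $M_p,M_{p-1},\ldots,M_1$, then $v\in T_p$ exactly when the first term with that label lies in $\sP$.

Write $Y_{r-1}=M_h$. For $k\ge p\ge h$, the first terms with labels $i$ and $j$ are two consecutive $Y$'s. In particular, $i\in T_k$ and $j\in T_h$. The subtrees $T_k,\ldots,T_h$ are nonempty, and any two consecutive ones are nested. They cannot pass from one side of the edge $ij$ to the other unless one of them contains both $i$ and $j$. So two consecutive $Y$'s lie in $\sP$, and $r=1$.
\end{proof}

The next lemma detects order ideals by means of the quadratic form.

\begin{lemma}\label{lem:ideals}
Let $\sF$ be an order filter of $\sP$. Then $\mu(\sF)\in W\omega$. For $\beta\in\mathbb N^{Q_0}$, we have $\frac12(\beta,\beta)\ge(\mu(\sF),\beta)$, with equality if and only if $\beta=\wt(\sO)$ for an order ideal $\sO$ of $\sF$.
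\end{lemma}

\begin{proof}
If $\sF$ has no $i$-element, then $(\mu(\sF),\alpha_i)\le0$ by \eqref{eq:count}. Together with Lemma~\ref{lem:shape}(c), this shows that $(\mu(\sF),\alpha_i)$ is positive exactly when $\sF$ has a minimal element $\x$ labeled $i$, and that it then equals $1$. In that case $\mu(\sF\setminus\{\x\})=\sigma_i\mu(\sF)$. Since $\mu(\emptyset)=\mu_0$, it follows that $\mu(\sF)\in W\omega$. Therefore
\[\delta_\sF(\beta):=\tfrac12(\beta,\beta)-(\mu(\sF),\beta)=\tfrac12\bigl(\|\mu(\sF)-\beta\|^2-\|\omega\|^2\bigr).\]
If $\sO$ is an order ideal of $\sF$, then $\mu(\sF)-\wt(\sO)=\mu(\sF\setminus\sO)\in W\omega$, so $\delta_\sF(\wt(\sO))=0$.

It remains to show that $\delta_\sF(\beta)\le0$ forces $\beta$ to be of this form. We use induction on $\sum_i\beta_i$, for all $\sF$ at once. If $\beta\ne0$, then $(\mu(\sF),\beta)\ge\frac12(\beta,\beta)>0$, so some $i$ has $\beta_i>0$ and $(\mu(\sF),\alpha_i)>0$. Let $\x$ be the minimal element of $\sF$ labeled $i$. Then $\delta_{\sF\setminus\{\x\}}(\beta-\alpha_i)=\delta_\sF(\beta)\le0$. By induction, $\beta-\alpha_i=\wt(\sO')$ for an order ideal $\sO'$ of $\sF\setminus\{\x\}$. Take $\sO=\sO'\cup\{\x\}$.
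\end{proof}

Because the $i$-elements form a chain, order ideals of $\sF$ satisfy $\sO\subseteq\sO'$ if and only if $\wt(\sO)\le\wt(\sO')$ coordinatewise. Taking $\sF=\sP$, we see that $\sO\mapsto\omega-\wt(\sO)$ identifies the lattice of order ideals of $\sP$ with $W\omega$, in the reverse of the root order. Thus $\sP$ is the minuscule poset of \cite{Pro}.

Let $\bl=(\lambda^i)_{i\in Q_0}$ be a tuple of partitions. We write $\bl\vdash\bd$ if $|\lambda^i|=d_i$ for all $i$. We say that $\bl$ \emph{fills} $\sF$ if some reverse plane partition of $\sF$ has the parts of $\lambda^i$ as its nonzero values on the $i$-elements, for each $i$. By Lemma~\ref{lem:shape}(a), this identifies the reverse plane partitions of $\sF$ with the tuples that fill $\sF$. For $r\ge1$, let $\beta^r\in\mathbb N^{Q_0}$ have as its $i$th entry the number of parts of $\lambda^i$ of size at least $r$, and put
\[E(\bl)=\sum_{r\ge1}\tfrac12(\beta^r,\beta^r).\]

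\begin{lemma}\label{lem:fills}
If $\bl\vdash\bd$, then $E(\bl)\ge(\mu(\sF),\bd)$, with equality if and only if $\bl$ fills $\sF$.
\end{lemma}

\begin{proof}
Since $\sum_r\beta^r=\bd$, Lemma~\ref{lem:ideals} gives the inequality, with equality exactly when each $\beta^r$ is $\wt(\sO_r)$ for an order ideal $\sO_r$ of $\sF$. If $\bl$ comes from a reverse plane partition $\rho$, take $\sO_r=\{\x:\rho(\x)\ge r\}$. Conversely, such ideals are nested because $\beta^1\ge\beta^2\ge\cdots$, and $\rho(\x)=\#\{r:\x\in\sO_r\}$ is the required reverse plane partition.
\end{proof}

\section{Quiver representations and reverse plane partitions}

Let $\NEnd(V)$ be the variety of nilpotent endomorphisms of a representation $V$. The \emph{Jordan form} of $\phi\in\NEnd(V)$ is the tuple of partitions recording the Jordan block sizes of the maps $\phi_i$. The variety $\NEnd(V)$ is irreducible, as we recall in the proof of Lemma~\ref{lem:dim}. Hence one Jordan form occurs on a dense open subset, and we denote it by $\GenJF(V)$.

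In the other direction, given $\bl\vdash\bd$, fix nilpotent operators of types $\lambda^i$ on the spaces $\fk^{d_i}$, making them into $\fk[z]$-modules $L_i$. The representations that admit these operators as an endomorphism form the vector space
\[\rep_\bl(Q)=\prod_{i\to j}\Hom_{\fk[z]}(L_i,L_j).\]

\begin{theorem}[Garver--Patrias--Thomas]\label{thm:main}
Let $Q$ be a Dynkin quiver with a minuscule vertex $m$.
\begin{enumerate}
\item[(a)] For $V\in\cat$, the tuple $\GenJF(V)$ fills $\sP$. If $\rho_V$ denotes the resulting reverse plane partition, then $V\mapsto\rho_V$ is a bijection from the isomorphism classes in $\cat$ to the reverse plane partitions of $\sP$.
\item[(b)] For $V\in\cat$, the points of $\rep_{\GenJF(V)}(Q)$ isomorphic to $V$ form a dense open subset.
\item[(c)] The filling $\rho_V$ equals the output $\rho_{Q,m}(V)$ of the toggling algorithm in Section~\ref{sec:algorithm}.
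\end{enumerate}
\end{theorem}

\begin{remark}
The values of $\rho_V$ on the $i$-elements add up to $\dim V_i$. So (a) and the Krull--Schmidt theorem give the product formula of \cite{GPT2}:
\[\sum_{\rho}\prod_{\x\in\sP}q_{\pi(\x)}^{\rho(\x)}=\prod_{M\in\sP}\frac1{1-\prod_iq_i^{\dim M_i}},\]
where, in this formula only, $M_i$ denotes the space of $M$ at the vertex $i$.
\end{remark}

We prove (a) and (b) in Section~\ref{sec:nilpotent}, for all order filters of $\sP$, and (c) in Section~\ref{sec:agree}.

\subsection{Toggling and the combinatorial description}\label{sec:algorithm}
Toggling a filling $\rho$ at a non-minimal element $\x$ changes its value there to
\[t_\x\rho(\x)=\max_{\x\lessdot\y}\rho(\y)+\min_{\y\lessdot\x}\rho(\y)-\rho(\x),\]
where an empty maximum is $0$; see \cite{EP}. For $V=\bigoplus_kM_k^{c_k}\in\cat$, the algorithm of \cite{GPT1} starts from $\rho_0=0$ and sets
\begin{equation}\label{eq:algorithm}
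\rho_k(\x)=\begin{cases}
c_k+\max_{\x\lessdot\y}\rho_{k-1}(\y)&\text{if }\x=M_k,\\
t_\x\rho_{k-1}(\x)&\text{if }\x\in\sP_{k-1}\text{ and }\pi(\x)=i_k,\\
\rho_{k-1}(\x)&\text{otherwise.}
\end{cases}
\end{equation}
Its output is $\rho_{Q,m}(V)=\rho_s$. The elements in the second case are those of the form $\tau^\ell M_k$ with $\ell<0$. We will see that none of them is minimal.

\subsection{Nilpotent endomorphisms of quiver representations}\label{sec:nilpotent}
Let $\Xi$ be any orientation of the Dynkin diagram. Fix $\bd\in\mathbb N^{Q_0}$ and put $G=\prod_iGL_{d_i}(\fk)$. This group acts on the variety
\[Z=\{(X,\phi): X\text{ is a representation of $\Xi$ on the spaces }\fk^{d_i},\ \phi\in\NEnd(X)\}.\]
Let $Z_V\subseteq Z$ be the locus where $X\cong V$, and let $Z^\bl\subseteq Z$ be the locus where $\phi$ has Jordan form $\bl$. Each is the preimage of a $G$-orbit under a projection, so it is locally closed. The $Z_V$ form a finite partition of $Z$ by Gabriel's theorem, and the $Z^\bl$ form another. Write $\#V$ for the number of indecomposable summands of $V$, counted with multiplicity.

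\begin{lemma}\label{lem:dim}
For $\bdim V=\bd$ and $\bl\vdash\bd$, the varieties $Z_V$ and $Z^\bl$ are irreducible, and
\[\dim Z_V=\dim G-\#V,\qquad\dim Z^\bl=\dim G-E(\bl).\]
\end{lemma}

\begin{proof}
The quotient of $\End(V)$ by its radical is a product of matrix algebras, whose sizes are the multiplicities of the summands of $V$. An endomorphism is nilpotent exactly when its image in this quotient is. The nilpotent $c\times c$ matrices form an irreducible variety of codimension $c$, so $\NEnd(V)$ is irreducible of codimension $\#V$ in $\End(V)$. The action of $G$ gives a surjection $G\times\NEnd(V)\to Z_V$. Its fibers are copies of $\Aut(V)$, which is open in $\End(V)$. This proves the claims about $Z_V$.

Likewise, the action gives a surjection $G\times\rep_\bl(\Xi)\to Z^\bl$, whose fibers are copies of $\prod_i\Aut_{\fk[z]}(L_i)$. The homomorphisms from $\fk[z]/(z^a)$ to $\fk[z]/(z^b)$ form a space of dimension $\min(a,b)$, so $\dim\Hom_{\fk[z]}(L_i,L_j)=\sum_r\beta^r_i\beta^r_j$. Hence $Z^\bl$ is irreducible of dimension
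\[\dim G+\sum_r\Bigl(\sum_{i\to j}\beta^r_i\beta^r_j-\sum_i(\beta^r_i)^2\Bigr)=\dim G-E(\bl).\qedhere\]
\end{proof}

For an order filter $\sF$ of $\sP$, let $\mathcal C_{\Xi,\sF}$ be the category of direct sums of indecomposable representations $Y$ of $\Xi$ with $(\mu(\sF),\bdim Y)=1$. Since $\mathcal C_{Q,\sP}=\cat$, the following result contains parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:components}
The map $\GenJF$ is a bijection from the isomorphism classes in $\mathcal C_{\Xi,\sF}$ to the tuples of partitions that fill $\sF$. If $V$ corresponds to $\bl$, then $\overline{Z_V}=\overline{Z^\bl}$, and the points of $\rep_\bl(\Xi)$ isomorphic to $V$ form a dense open subset.
\end{theorem}

\begin{proof}
Fix $\bd$, and put $D=\dim G-(\mu(\sF),\bd)$. Since $\mu(\sF)\in W\omega$, it pairs to at most $1$ with each root. Thus $\#V\ge(\mu(\sF),\bd)$, with equality exactly when $V\in\mathcal C_{\Xi,\sF}$. With Lemmas~\ref{lem:fills} and~\ref{lem:dim}, this gives
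\begin{align*}
\dim Z_V&\le D,\quad\text{with equality if and only if }V\in\mathcal C_{\Xi,\sF},\\
\dim Z^\bl&\le D,\quad\text{with equality if and only if }\bl\text{ fills }\sF.
\end{align*}
Disjoint nonempty locally closed sets cannot have the same irreducible closure. So the $D$-dimensional irreducible components of $Z$ are listed without repetition by the $\overline{Z_V}$ with $V\in\mathcal C_{\Xi,\sF}$, and also by the $\overline{Z^\bl}$ with $\bl$ filling $\sF$. The condition $\overline{Z_V}=\overline{Z^\bl}$ therefore defines a bijection.

When it holds, $Z_V\cap Z^\bl$ is nonempty, $G$-stable, and open in both $Z_V$ and $Z^\bl$. It therefore meets $\NEnd(V)\subseteq Z_V$ in a nonempty open set, which says that $\GenJF(V)=\bl$. It also meets $\rep_\bl(\Xi)\subseteq Z^\bl$ in a nonempty open set, which is the last assertion.
\end{proof}

\subsection{Agreement of the two descriptions}\label{sec:agree}
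Write $\cyc e$ for the module $\fk[z]/(z^e)$.

\begin{lemma}\label{lem:kernel}
Let $u_1\ge b_1\ge v_1\ge u_2\ge\cdots\ge u_n\ge b_n\ge v_n\ge0$. Suppose either that $b_0=v_0=0$, or that $b_0\ge v_0$ and $v_0$ is at least as large as every term of this sequence. Put
\[A=\cyc{v_0}\oplus\bigoplus_{a=1}^n\bigl(\cyc{u_a}\oplus\cyc{v_a}\bigr),\qquad B=\cyc{b_0}\oplus\bigoplus_{a=1}^n\cyc{b_a}.\]
For $f$ in a dense open subset of $\Hom_{\fk[z]}(A,B)$, we have
\[\dim\coker f=b_0-v_0,\qquad\ker f\cong\bigoplus_{a=1}^n\cyc{u_a+v_a-b_a}.\]
\end{lemma}

\begin{proof}
In both cases, every $f$ has image in the submodule $B'\cong\cyc{v_0}\oplus\bigoplus_{a\ge1}\cyc{b_a}$ obtained by replacing $\cyc{b_0}$ with $z^{b_0-v_0}\cyc{b_0}$. Let $g\colon A\to B'$ be the direct sum of the identity of $\cyc{v_0}$ and the surjections
\[\cyc{u_a}\oplus\cyc{v_a}\to\cyc{b_a},\qquad(y,y')\mapsto y-z^{b_a-v_a}y'.\]
The kernel of the $a$th surjection is generated by $(z^{b_a-v_a},1)$, since $z^{v_a}$ times this element is $(z^{b_a},0)$. It is therefore $\cyc{\kappa_a}$, where $\kappa_a=u_a+v_a-b_a$. As $u_a\ge\kappa_a\ge v_a$, the sequence $\kappa$ is a partition.

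The maps $f$ that are onto $B'$ and satisfy
\[\dim(\ker f\cap\ker z^e)\le\dim(\ker g\cap\ker z^e)\quad\text{for all }e\]
form an open set containing $g$. For such an $f$, let $\nu$ be the Jordan type of $K=\ker f$. Then $|\nu|=|\kappa|$. The inequalities say that the conjugate of $\nu$ is dominated by the conjugate of $\kappa$, so $\nu$ dominates $\kappa$.

Conversely, let $1\le p\le n$ and $e=v_p$. The surjection $z^eA\to z^eB'$ induced by $f$ kills $z^eK$, and $\dim z^e\cyc c=\max(c-e,0)$. Hence
\[\sum_{a=1}^p(\nu_a-e)\le\dim z^eK\le\dim z^eA-\dim z^eB'=\sum_{a=1}^p(\kappa_a-e).\]
Thus $\kappa$ dominates $\nu$, and $\nu=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By \eqref{eq:pair}, $\Phi_kV$ lies in $\mathcal C_{Q^k,\sP_k}$. Theorem~\ref{thm:components} thus attaches to it a reverse plane partition of $\sP_k$, which we extend by zero to $\sP$. This filling is zero for $k=0$ and is $\rho_V$ for $k=s$, so it suffices to check that these fillings satisfy \eqref{eq:algorithm}. Fix $k\ge1$, put $i=i_k$ and $X=\Phi_kV$, and let $\rho$ and $\rho'$ be the fillings attached to $X$ and to $R_iX=\Phi_{k-1}V$.

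We first read off the Jordan blocks near $i$. Let $\x_1<\cdots<\x_n$ be the $i$-elements of $\sP_{k-1}$, and put $b_a=\rho(\x_a)$. An AR arrow into $\x_a$ starts after $M_k$ on some $ij$-path, so all covers of $\x_a$, lower as well as upper, lie in $\sP_{k-1}$. By Lemma~\ref{lem:shape}, exactly two $i$-neighbors separate consecutive $i$-elements of $\sP_k$, and at most one lies above the last. Below the first there is none in $\sP_k$ if $M_k\in\sP$, and exactly one if $M_k\notin\sP$, because then $(\mu_k,\alpha_i)=0$. (If $\sP_k$ has no $i$-element, then by \eqref{eq:count} it has no $i$-neighbor either.) In particular, no $\x_a$ is minimal.

List the values of $\rho$ on the $i$-neighbors in $\sP_k$ in decreasing order, adding a final zero if the one above the last $i$-element is missing. They interlace with the values on the $i$-elements as follows:
\[(\,b_0\ge v_0\ge\,)\ u_1\ge b_1\ge v_1\ge u_2\ge\cdots\ge u_n\ge b_n\ge v_n.\]
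The terms in parentheses occur when $M_k\in\sP$, with $b_0=\rho(M_k)$. Otherwise we set $b_0=v_0=0$. Since $\rho$ is order-reversing and covers of $i$-elements are $i$-neighbors,
\begin{equation}\label{eq:covers}
u_a=\min_{\y\lessdot\x_a}\rho(\y),\qquad v_a=\max_{\x_a\lessdot\y}\rho(\y).
\end{equation}
The second formula also holds for $\x_0=M_k$ when $M_k\in\sP$. Therefore, for $\bl=\GenJF(X)$, the modules $\bigoplus_{j\sim i}L_j$ and $L_i$ are the modules $A$ and $B$ of Lemma~\ref{lem:kernel}.

Next, we choose $\phi\in\NEnd(X)$ of Jordan form $\bl$ such that
\begin{enumerate}
\item[(i)] $R_i\phi$ has Jordan form $\GenJF(R_iX)$, and
\item[(ii)] the $\fk[z]$-linear map $f_X$ satisfies the conclusion of Lemma~\ref{lem:kernel}.
\end{enumerate}
By (F1), $R_i$ maps $\NEnd(X)$ onto $\NEnd(R_iX)$, so (i) holds on a dense open subset of $\NEnd(X)$. As $i$ is a sink, $\Hom_{\fk[z]}(A,B)$ is a direct factor of $\rep_\bl(Q^k)$, so (ii) holds on a dense open subset of $\rep_\bl(Q^k)$. The $G$-translates of these two subsets form dense constructible subsets of the irreducible variety $\overline{Z_X}=\overline{Z^\bl}$, and so they meet. Both conditions are $G$-invariant, so $\phi$ exists.

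At each vertex $j\ne i$, the map $R_i\phi$ is $\phi_j$, so $\rho$ and $\rho'$ agree away from the $i$-elements. At $i$, it is the action of $z$ on $\ker f_X$, so $\rho'(\x_a)=u_a+v_a-b_a$ for $1\le a\le n$. Finally, $c_k$ is the multiplicity of $S_i$ in $X$, which is $\dim\coker f_X=b_0-v_0$. By \eqref{eq:covers}, these equalities say that $\rho(\x_a)=t_{\x_a}\rho'(\x_a)$ and, when $M_k\in\sP$, that $\rho(M_k)=c_k+\max_{M_k\lessdot\y}\rho'(\y)$. This is \eqref{eq:algorithm}.
\end{proof}

\section{A type \emph{A} example}

Take $Q=1\to2\leftarrow3$ and $m=2$, and name indecomposables by their dimension vectors. The poset $\sP$ is a diamond with least element $010$, greatest element $111$, and middle elements $110$ and $011$. For $\bd=(1,2,1)$, a representation is a pair of vectors in a plane, and we have $\dim G=6$ and $D=4$.

There are five isomorphism classes. The two in $\cat$, namely $111\oplus010$ and $110\oplus011$, give pieces $Z_V$ of dimension $4$. The others give pieces of dimensions $3$, $3$, and $2$. There are two Jordan forms, and both give pieces of dimension $4$. If $\phi_2\ne0$, the two vectors lie on the line $\ker\phi_2$, and the generic representation is $111\oplus010$. If $\phi_2=0$, the vectors are unconstrained, and it is $110\oplus011$. The two components of $Z$ thus give the matching
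\[111\oplus010\ \longleftrightarrow\ \begin{matrix}&1&\\2&&0\\&1&\end{matrix}
\qquad\qquad
110\oplus011\ \longleftrightarrow\ \begin{matrix}&1&\\1&&1\\&1&\end{matrix}\]
with $\sP$ drawn increasing from left to right. The algorithm \eqref{eq:algorithm} produces the same two fillings.

\end{document}
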